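\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.5cm]{geometry}
\usepackage{hyperref}

\title[Free spectra of finite monoids]{Free spectra of finite monoids: \\
Seif's conjecture and intermediate growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{subsection}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Lock}{\mathsf{Lock}}
\newcommand{\Inter}{\mathsf{Inter}}
\newcommand{\Sp}{\mathrm{sp}}
\newcommand{\Dom}{\mathrm{dom}}
\newcommand{\La}{\mathtt{a}}
\newcommand{\Lb}{\mathtt{b}}
\newcommand{\Lc}{\mathtt{c}}
\newcommand{\Ld}{\mathtt{d}}
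\newcommand{\Lt}{\mathtt{t}}
\newcommand{\Unit}{\mathbf{1}}
\newcommand{\Seif}{\mathbf{EDA} \cap \overline{\mathbf{G}}_{\mathrm{nil}}}

\begin{document}

\begin{abstract}
    The free spectrum of a finite monoid counts the maps in $n$
    variables that words define on it. For a finite group, its logarithm
    grows polynomially if the group is nilpotent and exponentially
    otherwise. Seif conjectured an extension of this criterion to
    monoids. We disprove his conjecture with an inverse monoid whose
    subgroups are abelian and whose free spectrum is doubly exponential.
    We then show that the dichotomy itself fails: an inverse monoid with
    $60$ elements has a free spectrum lying between $2^{2^{c\sqrt{n}}}$
    and $2^{2^{Cn/\log n}}$. This monoid also refutes the conjecture of
    Tesson and Th\'erien that a finite monoid is universal or has the
    polynomial length property. The product in both examples resembles Giraudo's
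    construction of pluriassociative products, with a group in place of
    the monoid of indices. In the last section we prove that intermediate
    growth cannot occur in presence of a loop operation, and that the
    growth exponent is then an integer. This answers a question of
    Bahturin and Olshanskii.
\end{abstract}

\maketitle

\begin{footnotesize}
    \tableofcontents
\end{footnotesize}

\section*{Introduction}
A basic way to measure an algebraic structure is to count the operations
obtained by composing its products. When each variable is used once, one
gets the dimensions of an operad. When variables may be repeated, one
gets the {\em free spectrum}: for a finite algebra $A$, this is the number
$\Sp_A(n)$ of maps $A^n \to A$ defined by terms. For finite groups, the
work of Higman~\cite{Hig67} and Neumann~\cite{Neu63} leaves only two
possibilities. The free spectrum is {\em log-polynomial} (its logarithm is
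bounded by a polynomial) when the group is nilpotent, and it is
{\em doubly exponential} (at least $2^{2^{cn}}$ for some $c > 0$ and all
large $n$) otherwise. Gaps of this kind are studied for general finite
algebras in~\cite[Chapter~12]{HM88} and~\cite{Ber95}. The same dichotomy
holds for finite algebras of finite signature in congruence modular
varieties~\cite{BB87,Kea99}.
\medskip

This paper deals with the corresponding problem for finite monoids.
Seif~\cite{Sei08} proved that a finite monoid has a doubly exponential
free spectrum unless it belongs to the class $\Seif$, and conjectured that
no monoid of this class has one. The class contains every finite inverse
monoid whose subgroups are nilpotent. The conjecture is known for the
six-element Brandt monoid~\cite{Sei08}, for completely regular
monoids~\cite{Dol09}, and for some semidirect products of semilattices by
nilpotent groups~\cite{Dol}. A parallel dichotomy was conjectured in
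complexity theory by Tesson and Th\'erien~\cite{TT02}: either the programs
over a finite monoid recognize all languages, or all of them can be
shortened to polynomial length. This holds for groups and for several
classes of aperiodic monoids (see~\cite{TT02,KSS21}).
\medskip

We show that both conjectures are false, by means of two inverse monoids
$\Lock$ and $\Inter$. Table~\ref{tab:monoids} compares them with a cyclic
group. To our knowledge, $\Inter$ is the first finite algebra of finite
signature whose free spectrum is shown to be neither log-polynomial nor
doubly exponential.
\begin{table}[ht]
    \centering
    \renewcommand{\arraystretch}{1.3}
    \begin{tabular}{c|c|c}
        Monoid & Subgroups & Logarithm of the free spectrum \\ \hline \hline
        $\mathbb{Z}/6\mathbb{Z}$ & Abelian & $\Theta(n)$ \\ \hline
        $\Inter$ & Abelian
            & Between $2^{c \sqrt{n}}$ and $2^{C n / \log n}$ \\ \hline
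        $\Lock$ & Abelian & $2^{\Theta(n)}$
    \end{tabular}
    \bigskip
    \caption{Three finite inverse monoids with three types of growth.}
    \label{tab:monoids}
\end{table}

Our setting resembles Giraudo's construction of pluriassociative
algebras~\cite{Gir16}. There, operations are realized as words on a
monoid through a functor $\T$~\cite{Gir15}, and the word $0a$ acts as a
product $x \dashv_a y = x \star \pi_a(y)$, where the endomorphisms $\pi_a$
compose as their indices do. The indices of~\cite{Gir16} form a chain with
the operation $\max$. Ours form a finite abelian group, and
each element carries the index with which it multiplies. One of the
pluriassociative relations then becomes the associativity of a single
product, and the word realizing a composition becomes the list of the
positions of a walk. The resulting monoid is a wreath product, and this
description of its products is classical in semigroup theory
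(see~\cite{Alm94}).
\medskip

What is new is the choice of submonoids. Walks in characteristic $p$
collect letters in another characteristic $q$, and an absorbing letter
forbids some positions. These prohibitions remove all the nonabelian
subgroups. Nevertheless, many substitutions avoid all the forbidden
positions, and on these the two characteristics still interact. In $\Lock$
they interact as freely as in the symmetric group $\mathfrak{S}_3$. In
$\Inter$, the interaction is measured by the largest rank over $\F_2$ of a
matrix of zeros and ones having a given rank over $\F_3$.
\medskip

Section~\ref{sec:tools} states the two conjectures, presents the
construction, and quotes two theorems of additive combinatorics.
Section~\ref{sec:lock} is about $\Lock$. We show that its subgroups are
abelian (Proposition~\ref{prop:lock}) and that its free spectrum is doubly
exponential (Theorem~\ref{thm:lock}).
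\medskip

In Section~\ref{sec:inter}, we reduce the free spectrum of $\Inter$ to the
rank problem above (Lemmas~\ref{lem:lower} and~\ref{lem:upper}) and then
estimate this rank (Proposition~\ref{prop:rank}). The upper estimate
relies on the theorem of Gowers, Green, Manners, and Tao~\cite{GGMT24}.
Intermediate growth (Theorem~\ref{thm:inter}) and its consequence for
programs (Theorem~\ref{thm:programs}) follow.
\medskip

Section~\ref{sec:loops} gives a positive counterpart. For a finite algebra
with a loop operation, the logarithm of the free spectrum is eventually an
exponential polynomial with integer bases (Theorem~\ref{thm:loops}). This
solves Problem~8 of Bahturin and Olshanskii~\cite{BO26} on finite
nonassociative algebras.
\bigskip

{\it Notations and general conventions.}
We write $[n]$ for $\{1, \dots, n\}$ and $\# S$ for the number of elements
of $S$. Logarithms are in base $2$. The field with $q$ elements is $\F_q$,
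and $\langle -, - \rangle$ is the standard bilinear form on $\F_q^n$. The
symbol $\E$ denotes a uniform average. All implied constants are absolute.

\section{Preliminaries: monoids, words, and main tools} \label{sec:tools}
We fix the vocabulary and describe the monoids in which our examples are
contained. Nothing in this section is claimed as new.

\subsection{Free spectra and programs}

\subsubsection{Free spectra}
Let $M$ be a finite monoid with unit $\Unit$. A word on the variables
$x_1, \dots, x_n$ defines a map $M^n \to M$ by substitution, and
$\Sp_M(n)$ is the number of maps obtained in this way. Equivalently, it is
the order of the free monoid of rank $n$ in the variety generated by $M$.
This sequence is nondecreasing.

\subsubsection{Seif's conjecture}
The class $\mathbf{DA}$ consists of the finite monoids in which every
regular element is idempotent. A finite monoid belongs to $\mathbf{EDA}$
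if its idempotents generate a monoid of $\mathbf{DA}$, and to
$\overline{\mathbf{G}}_{\mathrm{nil}}$ if all its subgroups are nilpotent.
Here a subgroup may have any idempotent as its identity element. Seif's
conjecture~\cite{Sei08} asserts that $\Sp_M$ fails to be doubly
exponential if and only if $M \in \Seif$.
\medskip

A monoid is {\em inverse} if all its elements are regular and its
idempotents commute. The idempotents then form a semilattice, so that
every finite inverse monoid is in $\mathbf{EDA}$.

\subsubsection{Programs}
A {\em program} over $M$ with $n$ inputs is a finite sequence of
{\em instructions} $(i, u_0, u_1) \in [n] \times M \times M$. On the input
$z \in \{0, 1\}^n$, such an instruction yields $u_{z_i}$, and the program
yields the product of these elements. The program {\em recognizes} the
preimages of the subsets of $M$. The monoid $M$ is {\em universal} if, for
all $n$, every subset of $\{0, 1\}^n$ is recognized by a program. It has
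the {\em polynomial length property} if every subset of $\{0, 1\}^n$
recognized by a program is recognized by one whose length is bounded by a
fixed polynomial in $n$. The conjecture of Tesson and
Th\'erien~\cite{TT02} asserts that each finite monoid has one of these two
properties. Allowing larger input alphabets, or asking the short program
to yield the same map, only makes the properties stronger.

\subsection{From words on a group to monoids}

\subsubsection{Twisted products}
Let $G$ be a finite abelian group, written additively. The operad $\T G$
of~\cite{Gir15,Gir16} consists of the nonempty words on $G$, and
$u \circ_i v$ is obtained by substituting
$(u_i + v_1) \dots (u_i + v_{|v|})$ for the letter $u_i$ of $u$.
\medskip

For a prime $q$, let $\Lambda_q := \F_q \sqcup \{\infty\}$ be the additive
group of $\F_q$ with an absorbing element $\infty$ adjoined. The maps
$f : G \to \Lambda_q$ form a monoid for pointwise addition. It has the
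endomorphisms $\pi_g$, $g \in G$, defined by $\pi_g(f)(s) := f(s + g)$,
and $\pi_g \circ \pi_h = \pi_{g + h}$. Hence $\T G$ acts on it, a word $u$
of length $k$ acting as
\begin{equation}
    (f_1, \dots, f_k) \mapsto \pi_{u_1}(f_1) + \dots + \pi_{u_k}(f_k).
\end{equation}
In particular $0g$ acts as $f \dashv_g f' := f + \pi_g(f')$, and we have
\begin{equation} \label{equ:relation}
    (f \dashv_g f') \dashv_{g + h} f'' = f \dashv_g (f' \dashv_h f''),
\end{equation}
both sides being the action of the word with letters $0$, $g$, $g + h$.
With $\max$ instead of $+$, this is one of the defining relations of
pluriassociative algebras.

\subsubsection{The monoids $\W_q(G)$}
Let $\W_q(G)$ be the set of the pairs $(f, g)$, where
$f : G \to \Lambda_q$ is the {\em label} and $g \in G$ is the {\em step},
with the product
\begin{equation}
    (f, g) (f', h) := (f \dashv_g f', g + h).
\end{equation}
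By~\eqref{equ:relation}, this is a monoid with unit $\Unit = (0, 0)$. An
immediate induction shows that $(f_1, g_1) \dots (f_k, g_k)$ has step
$g_1 + \dots + g_k$ and label
\begin{equation} \label{equ:walk}
    s \mapsto \sum_{j \in [k]} f_j(s + g_1 + \dots + g_{j - 1}).
\end{equation}
We read~\eqref{equ:walk} as a {\em walk} starting at $s$: each factor in
turn reads its label at the current position and then moves this position
by its step.
\medskip

The {\em domain} of $u = (f, g)$ is
$\Dom(u) := \{s \in G : f(s) \ne \infty\}$. We have
\begin{equation} \label{equ:domain}
    \Dom(uv) = \Dom(u) \cap (\Dom(v) - g).
\end{equation}
Thus the domain of a product is contained in a translate of the domain of
each factor. We also set $u^* := (-\pi_{-g}(f), -g)$, where
$-\infty := \infty$.

\begin{Lemma} \label{lem:inverse}
    Any submonoid of $\W_q(G)$ stable under $u \mapsto u^*$ is inverse.
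    Moreover, all the elements of a subgroup $\Gamma$ of $\W_q(G)$ have
    the same domain $D$, and their steps $g$ satisfy $D + g = D$. If all
    these steps are zero, or if all the labels of the elements of $\Gamma$
    vanish on $D$, then $\Gamma$ is abelian.
\end{Lemma}
\begin{proof}
    The idempotents of $\W_q(G)$ are the pairs $(f, 0)$ where $f$ takes
    its values in $\{0, \infty\}$, and they commute. The element $u u^*$
    is the idempotent with domain $\Dom(u)$, so that $u u^* u = u$. This
    gives the first assertion.
    \smallskip

    Let $e$ be the identity element of $\Gamma$, let $D := \Dom(e)$, and
    let $u = (f, g) \in \Gamma$ have inverse $v$ in $\Gamma$.
    By~\eqref{equ:domain}, the equalities $u = eu$ and $e = uv$ give
    $\Dom(u) = D$, and $u = ue$ gives $D \subseteq D - g$. Hence
    $D + g = D$. If all steps are zero, restricting labels to $D$ embeds
    $\Gamma$ in $\F_q^D$. If all labels vanish on $D$, taking steps embeds
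    $\Gamma$ in $G$.
\end{proof}

\subsection{Sets with many additive quadruples}
An {\em additive quadruple} of $A \subseteq \F_3^r$ is a solution in $A^4$
of $s_1 - s_2 = s_3 - s_4$. We use the two following theorems, where $A$
is nonempty, $K \geq 2$, and $C$ is an absolute constant.
\begin{enumerate}
    \item The Balog--Szemer\'edi--Gowers theorem
    (see~\cite[Section~2.5]{TV06}): if $A$ has at least $(\# A)^3 / K$
    additive quadruples, then some $A' \subseteq A$ satisfies
    $\# A' \geq K^{-C} \# A$ and $\#(A' + A') \leq K^C \# A'$.
    \item The polynomial Freiman--Ruzsa theorem~\cite{GGMT24}: if
    $\#(A + A) \leq K \# A$, then $A$ is covered by at most $K^C$ cosets
    of a subspace $H$ such that $\# H \leq \# A$.
\end{enumerate}
Applying the second one to the set $A'$ given by the first one yields the
next statement.

\begin{Theorem} \label{thm:pfr}
    There is a constant $C_0$ with the following property. If $K \geq 2$
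    and a nonempty set $A \subseteq \F_3^r$ has at least $(\# A)^3 / K$
    additive quadruples, then there is a subspace $H$ with
    $\# H \leq \# A$, one coset of which contains at least
    $K^{-C_0} \# A$ elements of $A$.
\end{Theorem}

\section{A counterexample to Seif's conjecture} \label{sec:lock}
Our first monoid uses walks in characteristic $2$ and letters in
characteristic $3$. This section is entirely elementary.

\subsection{Construction and first properties}

\subsubsection{Construction}
Let $G := \F_2^2 = \{00, 10, 01, 11\}$, with its subgroups
$R := \{00, 10\}$ and $\Delta := \{00, 11\}$. We define $\Lock$ as the
submonoid of $\W_3(G)$ generated by the three elements
\begin{equation}
    \begin{array}{c|cccc|c}
        & f(00) & f(10) & f(01) & f(11) & \text{step} \\ \hline
        \La & 0 & 0 & \infty & \infty & 10 \\
        \Lb & 0 & 0 & 0 & 0 & 01 \\
        \Lc & 1 & \infty & \infty & -1 & 00
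    \end{array}
\end{equation}
whose domains are $R$, $G$, and $\Delta$. To pass from a position of $R$
to a position of $\Delta$, one has to apply a power of $\Lb$ which depends
on this position. No single power works for both positions of $R$, whence
the name of the monoid.

\subsubsection{Subgroups}

\begin{Proposition} \label{prop:lock}
    The monoid $\Lock$ is inverse and all its subgroups are abelian. In
    particular, it belongs to $\Seif$.
\end{Proposition}
\begin{proof}
    We have $\La^* = \La$, $\Lb^* = \Lb$, $\Lc^* = \Lc^2$, and
    $(uv)^* = v^* u^*$. By Lemma~\ref{lem:inverse}, $\Lock$ is inverse.
    Let $\Gamma$ be a subgroup with domain $D$. We check that one of the
    two conditions of this lemma holds.
    \smallskip

    {\it Case 1.} Assume that $\# D \leq 1$. If $D$ is empty, the labels
    vanish on $D$. If $D$ is a singleton, $D + g = D$ forces all steps to
    be zero.
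    \smallskip

    {\it Case 2.} Assume that $\# D \geq 2$ and that $D$ is not a coset of
    $\Delta$. The domain of a product involving $\Lc$ is contained in a
    coset of $\Delta$. Hence the elements of $\Gamma$ are products of
    copies of $\La$ and $\Lb$, and their labels vanish on $D$.
    \smallskip

    {\it Case 3.} Assume that $D$ is a coset of $\Delta$. The domain of a
    product involving $\La$ is contained in a coset of $R$. Hence the
    elements of $\Gamma$ are products of copies of $\Lb$ and $\Lc$, and
    their steps are in $\{00, 01\}$. Since these steps stabilize $D$, they
    are also in $\Delta$, so they are zero.
\end{proof}

\subsection{Free spectrum}

\subsubsection{From words to characters}
Consider the $2n + 1$ variables $x_1, \dots, x_n$, $x'_1, \dots, x'_n$,
and $y$. For $L \subseteq [n]$, let $u_L$ (resp. $u'_L$) be the product of
the $x_i$ (resp. $x'_i$), $i \in L$, in increasing order, and set
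\begin{equation}
    w_L := u_L \, u'_L \, y \, u'_L \, u_L.
\end{equation}
For $\xi \in \{0, 1\}^n$, let $\sigma_\xi$ be the substitution
\begin{equation}
    x_i \mapsto \La^{\xi_i}, \qquad
    x'_i \mapsto \Lb^{\xi_i}, \qquad
    y \mapsto \Lc,
\end{equation}
where $\La^0 = \Lb^0 = \Unit$, and let
$\chi_L(\xi) := \prod_{i \in L} (-1)^{\xi_i} \in \F_3$.

\begin{Lemma} \label{lem:character}
    For any $L \subseteq [n]$ and $\xi \in \{0, 1\}^n$, the element
    $\sigma_\xi(w_L)$ has step $00$, and its label takes the value
    $\chi_L(\xi)$ at $00$.
\end{Lemma}
\begin{proof}
    Let $\lambda := \sum_{i \in L} \xi_i \in \F_2$, and follow the walk
    starting at $00$. The factor $u_L$ keeps it inside $R$, reads only
    zeros, and brings it to $(\lambda, 0)$. The factor $u'_L$ reads only
    zeros and brings it to $(\lambda, \lambda)$. At this position, $y$
    reads $(-1)^\lambda$. The second factor $u'_L$ brings the walk back to
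    $(\lambda, 0) \in R$, and the second factor $u_L$ brings it back to
    $00$ inside $R$. These two factors read only zeros.
\end{proof}

For instance, if $L = \{1, 2\}$ and $\xi = (1, 0)$, then
$\sigma_\xi(w_L) = \La \Lb \Lc \Lb \La$. The walk visits
$00, 10, 11, 11, 10, 00$ and reads $0, 0, -1, 0, 0$.

\subsubsection{Doubly exponential growth}
It remains to add up characters, as is done for programs over
$\mathfrak{S}_3$ in~\cite{BST90}.

\begin{Theorem} \label{thm:lock}
    For any $n \geq 1$,
    \begin{equation}
        \Sp_{\Lock}(2n + 1) \geq 3^{2^n}.
    \end{equation}
    Therefore Seif's conjecture is false, even for inverse monoids with
    abelian subgroups.
\end{Theorem}
\begin{proof}
    Given exponents $k_L \in \{0, 1, 2\}$, $L \subseteq [n]$, let $w$ be
    the product of the words $w_L^{k_L}$ in a fixed order. By
    Lemma~\ref{lem:character} and~\eqref{equ:walk}, the label of
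    $\sigma_\xi(w)$ takes the value $\sum_L k_L \chi_L(\xi)$ at $00$. The
    matrix $(\chi_L(\xi))_{L, \xi}$ is the $n$th Kronecker power of
    $\left(\begin{smallmatrix} 1 & 1 \\ 1 & -1 \end{smallmatrix}\right)$,
    so it is invertible over $\F_3$. Hence the map defined by $w$
    determines all the $k_L$, and we obtain $3^{2^n}$ different maps.
    Since $\Sp_{\Lock}$ is nondecreasing, it is doubly exponential. The
    last assertion follows from Proposition~\ref{prop:lock}.
\end{proof}

\section{A monoid of intermediate growth} \label{sec:inter}
We now exchange the two characteristics and let the walks take place in
$\F_3$. A nonzero letter can be read only by a factor for which one of the
three positions is forbidden.

\subsection{Construction and first properties}

\subsubsection{Construction}
We define $\Inter$ as the set of the elements $(f, g)$ of $\W_2(\F_3)$
such that $f = 0$ or $f$ takes the value $\infty$. We shall use its two
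elements $\Lt := (0, 1)$ and $\Ld := (f, 0)$, where
\begin{equation}
    f(0) := 0, \qquad f(1) := 1, \qquad f(2) := \infty.
\end{equation}

\subsubsection{Elements and subgroups}

\begin{Proposition} \label{prop:inter}
    The set $\Inter$ is an inverse monoid with $60$ elements, and all its
    subgroups are abelian.
\end{Proposition}
\begin{proof}
    There are $3^3 - 2^3 = 19$ labels taking the value $\infty$, hence
    $20$ labels and $60$ elements. By~\eqref{equ:domain}, $\Inter$ is a
    submonoid, and it is clearly stable under $u \mapsto u^*$. Consider a
    subgroup with domain $D$. If $D$ is empty or equal to $\F_3$, the
    labels vanish on $D$. Otherwise, $D + g = D$ forces $g = 0$. We
    conclude by Lemma~\ref{lem:inverse}.
\end{proof}

\subsection{From words to matrices}
A {\em Boolean matrix} is a matrix with entries in $\{0, 1\}$. It can be
read over $\F_2$ and over $\F_3$, and we call its two ranks its
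{\em $2$-rank} and its {\em $3$-rank}. Let $\rho(r)$ be the greatest
$2$-rank of a Boolean matrix of $3$-rank at most $r$. Once repeated rows
and columns are deleted, such a matrix has the form
\begin{equation} \label{equ:matrix}
    (\langle x, y \rangle)_{x \in X, y \in Y},
    \qquad X, Y \subseteq \F_3^r.
\end{equation}
In particular, $\rho$ is nondecreasing and $\rho(r) \leq 3^r$. We show
here that $\rho$ governs the free spectrum of $\Inter$.

\subsubsection{Lower bound}

\begin{Lemma} \label{lem:lower}
    For any $n \geq 1$, we have $\log \Sp_{\Inter}(n + 1) \geq \rho(n)$.
\end{Lemma}
\begin{proof}
    Choose $X, Y \subseteq \F_3^n$ such that the
    matrix~\eqref{equ:matrix} is Boolean and has exactly $\rho(n)$ rows,
    linearly independent over $\F_2$. For $p \in X$, set
    \begin{equation}
        u_p := x_1^{p_1} \dots x_n^{p_n},
        \qquad
        w_p := u_p \, x_{n + 1} \, u_p \, u_p,
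    \end{equation}
    with exponents in $\{0, 1, 2\}$. For $g \in Y$, substitute $\Lt^{g_i}$
    for $x_i$, $i \in [n]$, and $\Ld$ for $x_{n + 1}$. The walk of $w_p$
    starting at $0$ reaches $\langle p, g \rangle \in \{0, 1\}$, reads
    there this entry of the matrix as an element of $\F_2$, and returns to
    $0$. All the other letters read are zero.
    \smallskip

    For $Z \subseteq X$, let $w_Z$ be the product of the $w_p$, $p \in Z$,
    in a fixed order. The value at $0$ of its label, seen as a function of
    $g \in Y$, is the sum over $\F_2$ of the rows indexed by $Z$. These
    $2^{\rho(n)}$ sums are different.
\end{proof}

\subsubsection{Upper bound}

\begin{Lemma} \label{lem:upper}
    For any $n \geq 1$, we have
    $\log \Sp_{\Inter}(n) \leq 19 n \, (\rho(n + 1) + 1) + O(n^4)$.
\end{Lemma}
\begin{proof}
    Let $\Omega := \Inter^n \times \F_3$. We write an element of $\Omega$
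    as $\omega = ((f_1, g_1), \dots, (f_n, g_n), s)$ and set
    $g := (g_1, \dots, g_n)$. For $i \in [n]$ and $p \in \F_3^n$, define
    \begin{equation}
        \phi_{i, p} : \Omega \to \Lambda_2,
        \qquad
        \phi_{i, p}(\omega) := f_i(s + \langle p, g \rangle).
    \end{equation}
    Let $w = x_{i_1} \dots x_{i_k}$ be a word, and let
    $p^{(j)} \in \F_3^n$ count modulo $3$ the occurrences of each variable
    among its first $j - 1$ letters. By~\eqref{equ:walk}, the map defined
    by $w$ is determined by $p^{(k + 1)}$, which has $3^n$ possible
    values, and by
    \begin{equation}
        \Phi_w := \sum_{j \in [k]} \phi_{i_j, p^{(j)}}.
    \end{equation}
    We count first the possible sets
    $D := \{\omega \in \Omega : \Phi_w(\omega) \ne \infty\}$, and then the
    possible restrictions of $\Phi_w$ to a given $D$.
    \smallskip

    The $\F_3$-valued indicator function of the condition
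    $\phi_{i, p}(\omega) = \infty$ is
    \begin{equation}
        \psi_{i, p}(\omega) = \sum_{a \in \F_3} \epsilon_{i, a}(\omega)
        \left(1 - (s + \langle p, g \rangle - a)^2\right),
    \end{equation}
    where $\epsilon_{i, a}$ is the indicator function of
    $f_i(a) = \infty$. Thus all the $\psi_{i, p}$ lie in the span of the
    products of one $\epsilon_{i, a}$ by a monomial of degree at most $2$
    in $s, g_1, \dots, g_n$. This space has dimension at most
    $N := 3n \binom{n + 3}{2}$. The set $D$ is the common zero set of a
    family of functions $\psi_{i, p}$, hence of a linearly independent
    subfamily. There are therefore at most $(n 3^n + 1)^N = 2^{O(n^4)}$
    possible sets $D$.
    \smallskip

    Now fix $D$, and let $P_i$ be the set of the $p$ such that
    $\phi_{i, p}$ does not take the value $\infty$ on $D$. The restriction
    of $\Phi_w$ to $D$ belongs to the $\F_2$-space $V$ spanned by the
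    restrictions of the $\phi_{i, p}$, $i \in [n]$, $p \in P_i$. For a
    label $f$, let $D_{i, f}$ be the set of the $\omega \in D$ such that
    $f_i = f$, and let $V_{i, f}$ be spanned by the restrictions to
    $D_{i, f}$ of the $\phi_{i, p}$, $p \in P_i$. For each $i$, the sets
    $D_{i, f}$ partition $D$. Hence
    \begin{equation}
        \dim V \leq \sum_{i, f} \dim V_{i, f}.
    \end{equation}
    If $f = 0$, then $V_{i, f} = 0$. For each of the $19$ other labels,
    choose $a \in \F_3$ such that $f(a) = \infty$, and consider the matrix
    \begin{equation}
        B(p, \omega) := \langle p, g \rangle + s - a - 1,
        \qquad p \in P_i, \ \omega \in D_{i, f}.
    \end{equation}
    Since $s + \langle p, g \rangle \ne a$, it is Boolean, and its
    $3$-rank is at most $n + 1$. Besides,
    $\phi_{i, p}(\omega) = f(a + 1 + B(p, \omega))$ depends only on the
    entry $B(p, \omega)$, and any map from a subset of $\F_2$ to $\F_2$ is
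    affine. So $V_{i, f}$ is contained in the span over $\F_2$ of the rows
    of $B$ and of the constant function $1$. This gives
    $\dim V_{i, f} \leq \rho(n + 1) + 1$, and the lemma follows.
\end{proof}

\subsection{Ranks in two characteristics}

\subsubsection{Constant submatrices}
The next lemma is a case of approximate duality. The argument is that of
Ben-Sasson, Lovett, and Ron-Zewi~\cite{BLR14} over $\F_2$, extended to
other moduli in~\cite{BDL14}. We give it in full in the form needed here.

\begin{Lemma} \label{lem:rectangle}
    There is a constant $C_1$ with the following property. Let $r \geq 2$
    and let $X$ and $Y$ be nonempty subsets of $\F_3^r$ such that
    $\langle x, y \rangle \in \{0, 1\}$ on $X \times Y$. Then
    $\langle -, - \rangle$ is constant on a product $X' \times Y'$, where
    $X' \subseteq X$ and $Y' \subseteq Y$ contain a proportion at least
    $2^{-C_1 r / \log r}$ of $X$ and of $Y$ respectively.
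\end{Lemma}
\begin{proof}
    Singletons are suitable when $r$ is bounded, so we assume $r \geq 4$.
    Let $\zeta$ be a primitive complex cube root of unity, and set
    \begin{equation}
        \nu(s) := \E_{y \in Y} \, \zeta^{\langle s, y \rangle},
        \qquad s \in \F_3^r.
    \end{equation}
    Let $\delta_i := 2^{1 - 2^{i + 1}}$, so that $\delta_0 = 1/2$ and
    $\delta_{i + 1} = \delta_i^2 / 2$.
    \smallskip

    We first construct nonempty sets $A_0, A_1, \dots$ such that
    $|\nu| \geq \delta_i$ on $A_i$. For $x \in X$, $\nu(x)$ lies on the
    segment joining $1$ to $\zeta$, so that $A_0 := X$ is suitable. Given
    $A_i$, choose complex numbers $c_s$ of modulus $1$ such that
    $c_s \nu(s) = |\nu(s)|$. The Cauchy--Schwarz inequality gives
    \begin{equation}
        \delta_i^2 \leq
        \E_{y \in Y}
        \left|\E_{s \in A_i} \, c_s \zeta^{\langle s, y \rangle}\right|^2
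        \leq \E_{s, s' \in A_i} \, |\nu(s - s')|.
    \end{equation}
    Since $|\nu| \leq 1$, a proportion at least $\delta_{i + 1}$ of the
    pairs $(s, s') \in A_i^2$ satisfy $|\nu(s - s')| \geq \delta_{i + 1}$.
    Sort the differences of these pairs according to the integer part of
    the logarithm of their number of representations as $s - s'$. There
    are at most $2r$ classes, and we let $A_{i + 1}$ be one accounting for
    the most pairs. Then
    \begin{enumerate}
        \item[(a)] a proportion at least $\delta_{i + 1} / (2r)$ of the
        pairs of $A_i^2$ have their difference in $A_{i + 1}$;
        \item[(b)] the numbers of representations of two elements of
        $A_{i + 1}$ differ by a factor at most~$2$.
    \end{enumerate}
    \smallskip

    Set $t := \lfloor (\log r) / 2 \rfloor$ and
    $\eta := 2^{-2 \sqrt{r}} / (4r)$, so that $\delta_j / (4r) \geq \eta$
    for all $j \leq t$. As $1 \leq \# A_j \leq 3^r$ for all $j$, there is
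    an $i < t$ such that $\# A_{i + 1} \leq 3^{r / t} \# A_i$. By~(a) and
    the Cauchy--Schwarz inequality, the number of additive quadruples of
    $A_i$ is at least
    \begin{equation}
        \frac{\eta^2 (\# A_i)^4}{\# A_{i + 1}}
        \geq \frac{(\# A_i)^3}{K},
        \qquad K := \eta^{-2} \, 3^{r / t} = 2^{O(r / \log r)}.
    \end{equation}
    Let $\theta := K^{-C_0}$. By Theorem~\ref{thm:pfr}, there are a
    subspace $H$ and a coset $s_0 + H$ containing at least
    $\theta \# A_i \geq \theta \# H$ elements of $A_i$.
    \smallskip

    On the one hand, we deduce that
    \begin{equation}
        \theta \delta_i^2 \leq \E_{h \in H} \, |\nu(s_0 + h)|^2
        = \E_{y, y' \in Y} \left(\zeta^{\langle s_0, y - y' \rangle} \,
        \E_{h \in H} \, \zeta^{\langle h, y - y' \rangle}\right).
    \end{equation}
    The inner average is $1$ if $y - y' \in H^\perp$ and is $0$ otherwise.
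    Hence a proportion at least $\theta \delta_i^2$ of the pairs $(y, y')$
    have their difference in $H^\perp$. By fixing $y'$ suitably, we find a
    coset $y_0 + H^\perp$ containing a proportion at least
    $\theta \delta_i^2 \geq \theta \eta^2$ of $Y$.
    \smallskip

    On the other hand, let $j < i$ and assume that a coset of $H$ contains
    a proportion $\alpha$ of $A_{j + 1}$. By~(a) and~(b), a proportion at
    least $\alpha \delta_{j + 1} / (4r) \geq \alpha \eta$ of the pairs
    $(s, s') \in A_j^2$ have their difference in this coset. By fixing
    $s'$ suitably, we find a coset of $H$ containing a proportion at least
    $\alpha \eta$ of $A_j$. By descending induction, some coset $x_0 + H$
    contains a proportion at least $\theta \eta^t$ of $X$.
    \smallskip

    Finally, for $x \in x_0 + H$ and $y \in y_0 + H^\perp$,
    \begin{equation}
        \langle x, y \rangle = \langle x, y_0 \rangle
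        + \langle x_0, y \rangle - \langle x_0, y_0 \rangle.
    \end{equation}
    We make $\langle x, y_0 \rangle$ and $\langle x_0, y \rangle$ constant
    by keeping at least a third of each of the two subsets just found. The
    resulting proportions are at least $\theta \eta^t / 3$ and
    $\theta \eta^2 / 3$. Both are $2^{-O(r / \log r)}$, because
    $\eta^t = 2^{-O(\sqrt{r} \log r)}$.
\end{proof}

\subsubsection{Growth of $\rho$}
The lower bound below is a standard example. The upper bound uses the
recursion of Nisan and Wigderson~\cite{NW95}.

\begin{Proposition} \label{prop:rank}
    For any $m \geq 1$ and $r \geq 2$,
    \begin{equation}
        \rho(m^2) \geq \frac{3^m - 1}{2}
        \qquad \mbox{and} \qquad
        \rho(r) \leq 2^{O(r / \log r)}.
    \end{equation}
\end{Proposition}
\begin{proof}
    The matrix with entries
    $\langle u, v \rangle^2 = \langle u \otimes u, v \otimes v \rangle$,
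    where $u, v \in \F_3^m$, is Boolean and has $3$-rank at most $m^2$.
    Read it over $\F_2 \subseteq \F_4$, and let $\beta \in \F_4$ be a
    primitive cube root of unity. Its row of index $u$ is the function
    $v \mapsto \beta^{\langle u, v \rangle} + \beta^{-\langle u, v \rangle}$.
    Different characters of $\F_3^m$ with values in $\F_4$ are linearly
    independent. By taking one $u$ in each pair $\{u, -u\}$ of nonzero
    vectors, we obtain $(3^m - 1) / 2$ independent rows.
    \smallskip

    For the upper bound, let $B$ be a Boolean matrix of the
    form~\eqref{equ:matrix}, and let $X'$ and $Y'$ be given by
    Lemma~\ref{lem:rectangle}. Subtract from all the entries of $B$ its
    constant value on $X' \times Y'$. The new matrix has rank at most
    $r + 1$ over $\F_3$ and vanishes on $X' \times Y'$. Hence the ranks of
    its submatrices on $X' \times Y$ and on $X \times Y'$ add up to at
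    most $r + 1$. It follows that one of the two corresponding submatrices
    of $B$ has $3$-rank at most $r' := \lfloor (r + 3) / 2 \rfloor$.
    \smallskip

    Delete the rows $X'$ or the columns $Y'$ accordingly. This lowers the
    $2$-rank by at most $\rho(r')$ and multiplies the number of entries by
    at most $1 - \tau$, where $\tau := 2^{-C_1 r / \log r}$. What remains
    still has the form~\eqref{equ:matrix}, so we can iterate. There are
    initially at most $9^r < e^{3r}$ entries, and none is left after
    $\lceil 3r / \tau \rceil$ deletions. Therefore
    \begin{equation} \label{equ:recursion}
        \log \rho(r) \leq \log \rho(r') + O(r / \log r).
    \end{equation}
    We have $r' \leq 3r / 4$ when $r \geq 6$. Starting from $r \geq 36$,
    apply~\eqref{equ:recursion} until the argument of $\rho$ is at most
    $\sqrt{r}$. The $j$th error term is $O((3/4)^j r / \log r)$, and the
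    last value of $\log \rho$ is at most $\sqrt{r} \log 3$. The sum is
    $O(r / \log r)$.
\end{proof}

\subsection{Free spectrum and programs}

\subsubsection{Intermediate growth}

\begin{Theorem} \label{thm:inter}
    There are constants $c, C > 0$ such that, for all large $n$,
    \begin{equation}
        2^{2^{c \sqrt{n}}} \leq \Sp_{\Inter}(n) \leq 2^{2^{C n / \log n}}.
    \end{equation}
    In particular, the free spectrum of $\Inter$ is neither log-polynomial
    nor doubly exponential.
\end{Theorem}
\begin{proof}
    The lower bound follows from Lemma~\ref{lem:lower} and from
    Proposition~\ref{prop:rank} with $m := \lfloor \sqrt{n - 1} \rfloor$.
    The upper bound follows from Lemma~\ref{lem:upper} and from the same
    proposition with $r := n + 1$.
\end{proof}

We do not determine the exact order of growth. By Lemmas~\ref{lem:lower}
and~\ref{lem:upper}, this amounts to determining that of $\rho$.

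\subsubsection{The conjecture of Tesson and Th\'erien}

\begin{Theorem} \label{thm:programs}
    The monoid $\Inter$ is not universal and does not have the polynomial
    length property.
\end{Theorem}
\begin{proof}
    A program with $n$ inputs is a word on $3600 n$ instructions. If we
    see these as variables, two words defining the same map on $\Inter$
    yield the same map on $\{0, 1\}^n$. Hence at most
    $2^{60} \, \Sp_{\Inter}(3600 n)$ subsets of $\{0, 1\}^n$ are
    recognized. By Theorem~\ref{thm:inter}, this is less than $2^{2^n}$
    for large $n$, so $\Inter$ is not universal.
    \smallskip

    Consider now the words $w_Z$ of the proof of Lemma~\ref{lem:lower}.
    Replace each $x_i$, $i \in [n]$, by the two instructions
    $(2i - 1, \Unit, \Lt)$ and $(2i, \Unit, \Lt)$, and replace $x_{n + 1}$
    by $(1, \Ld, \Ld)$. Each substitution used in that proof is produced
    by an input of $\{0, 1\}^{2n}$. Thus the preimages of
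    $\{(f, g) \in \Inter : f(0) = 1\}$ under these programs are
    $2^{\rho(n)}$ different sets. The programs with $2n$ inputs and length
    at most $\ell$ recognize at most $2^{60} (7200 n + 1)^\ell$ sets. One
    of our sets therefore requires a length at least
    \begin{equation}
        \frac{\rho(n) - 60}{\log (7200 n + 1)},
    \end{equation}
    which grows faster than any polynomial by
    Proposition~\ref{prop:rank}.
\end{proof}

Both $\Lock$ and $\Inter$ have subgroups of orders $2$ and $3$. Our
results do not settle the restrictions of the two conjectures to aperiodic
monoids.

\section{Algebras with a loop operation} \label{sec:loops}
The previous examples depend on an absorbing letter. We show here that
free spectra are very regular when division is always possible. Throughout
this section, $A$ is a finite algebra of any signature, with at least two
elements, whose term operations include the product and the two divisions
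of a loop with identity element $e$. This covers groups, rings, and
nonassociative algebras over finite fields.
\medskip

The proof combines two known tools. The first one is the order on words
used by Aichinger, Mayr, and McKenzie~\cite{AMM14} to study clones. The
second one is the enumeration of its upper sets, due to Sam and
Snowden~\cite{SS17}. For algebras over a field, one could also appeal to
the theorem of~\cite{SS17} on modules over the opposite of the category of
finite sets and surjections.

\subsection{Factorization over words}
Fix a total order on $A$ and order each $A^n$ lexicographically. For a
word $a \in A^n$, $n \geq 1$, let $F_a$ be the set of the $n$-ary term
operations $f$ such that $f(b) = e$ for all $b < a$, and set
\begin{equation}
    \kappa(a) := \# \{f(a) : f \in F_a\}.
\end{equation}
A {\em duplication} consists in inserting into a word a copy of one of its
letters, anywhere to the right of this letter.

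\begin{Lemma} \label{lem:factorization}
    For any $n \geq 1$, we have $\Sp_A(n) = \prod_{a \in A^n} \kappa(a)$.
    Moreover, if $a'$ is obtained from $a$ by a duplication, then
    $\kappa(a') \leq \kappa(a)$.
\end{Lemma}
\begin{proof}
    Each $F_a$ is a loop for the pointwise operations, and the evaluation
    at $a$ is a loop morphism. Its kernel is $F_{a^+}$, where $a^+$ is the
    successor of $a$, or is trivial if $a$ is the last word. Its nonempty
    fibers are translates of the kernel. Since $F_a$ consists of all the
    $n$-ary term operations when $a$ is the first word, the product
    formula follows.
    \smallskip

    Write $a' = \iota(a)$, where
    $\iota(b) := b_1 \dots b_j \, b_i \, b_{j + 1} \dots b_n$ for some
    $i \leq j$. As the copy of $b_i$ comes after $b_i$, the map $\iota$ is
    strictly increasing. Hence, for any $f \in F_{a'}$, the term operation
    $f \circ \iota$ belongs to $F_a$, and its value at $a$ is $f(a')$.
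\end{proof}

\begin{Lemma} \label{lem:counting}
    Let $U$ be a set of nonempty words on $A$, stable under duplications.
    There are polynomials $Q_j$ such that, for all large $n$, $U$ has
    exactly $\sum_{j \in [\# A]} Q_j(n) j^n$ words of length $n$.
\end{Lemma}
\begin{proof}
    It is enough to count the words of $U$ whose different letters are, in
    order of first occurrence, given letters $c_1, \dots, c_r$. Such a
    word decomposes uniquely as $c_1 v_1 \dots c_r v_r$, where $v_i$ is a
    word on $\{c_1, \dots, c_i\}$. The tuples $(v_1, \dots, v_r)$ coming
    from $U$ form an upper set for the product of the subword orders. By
    Higman's lemma~\cite{Hig52}, this product is a well-quasi-order, so
    this upper set has finitely many minimal tuples.
    \smallskip

    Membership is thus decided by a finite deterministic automaton. It
    records how many of the letters $c_i$ have appeared and, for each
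    component of each minimal tuple, the length of its longest prefix
    found so far as a subword of the corresponding $v_i$. None of these
    numbers ever decreases, so the only cycles of the automaton are
    transitions from a state to itself. Its transition matrix is then
    triangular for a suitable order on the states, with diagonal entries
    in $\{0\} \cup [\# A]$. The number of accepted words of length $n$ is
    a sum of entries of the $n$th power of this matrix, and has the stated
    form.
\end{proof}

\subsection{Free spectrum}

\begin{Theorem} \label{thm:loops}
    There are real polynomials $P_j$ such that, for all large $n$,
    \begin{equation} \label{equ:loops}
        \log \Sp_A(n) = \sum_{j \in [\# A]} P_j(n) j^n.
    \end{equation}
    In particular, $\log \Sp_A(n) \sim \alpha \, n^k \ell^n$ for a real
    number $\alpha > 0$ and integers $k \geq 0$ and $\ell \in [\# A]$.
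\end{Theorem}
\begin{proof}
    Let $N_m(n)$ be the number of words $a \in A^n$ such that
    $\kappa(a) \leq m$. By Lemma~\ref{lem:factorization},
    \begin{equation}
        \log \Sp_A(n)
        = \sum_{m \in [\# A]} (N_m(n) - N_{m - 1}(n)) \log m,
    \end{equation}
    and Lemma~\ref{lem:counting} applies to each $N_m$. This
    proves~\eqref{equ:loops}. The $n$ projections are different, so that
    $\Sp_A(n) \geq n$ and some $P_j$ is nonzero. Let $\ell$ be the
    greatest such $j$ and $\alpha n^k$ the leading term of $P_\ell$. Then
    $\alpha > 0$, since $\log \Sp_A(n)$ is positive for $n \geq 2$.
\end{proof}

Let $A$ be a nonzero finite nonassociative algebra over $\F_q$, and let
$d_A(n)$ be the dimension of the free algebra of rank $n$ in the variety
generated by $A$. Problem~8 of~\cite{BO26} asks whether
$\sqrt[n]{d_A(n)}$ has a limit. Since $\Sp_A(n) = q^{d_A(n)}$,
Theorem~\ref{thm:loops} shows that it has one, that this limit is an
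integer, and that it is also the limit of $d_A(n) / d_A(n - 1)$.

\end{document}
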